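\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\N{\mathbb N}
\def\E{\mathbb E}
\def\CA{\mathcal A}
\def\CB{\mathcal B}
\def\CC{\mathcal C}
\def\CD{\mathcal D}
\def\CE{\mathcal E}
\def\CM{\mathcal M}
\def\CP{\mathcal P}
\def\CR{\mathcal R}
\def\ba{\mathbf a}
\def\bb{\mathbf b}
\def\be{\mathbf e}
\def\bu{\mathbf u}
\def\eps{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{On the random Chowla conjecture with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

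\begin{abstract}
Let $f$ be a Steinhaus random multiplicative function and let $P\in\Z[x]$ be nonconstant. We prove that
\[\sum_n a_nf(P(n))\xrightarrow{d}\mathcal{CN}(0,1)\]
holds for all complex weights with $\sum_n|a_n|^2=1$ and $\max_n|a_n|\to0$ if and only if $P$ is not a constant multiple of a power of a linear or quadratic polynomial. For such $P$, the central limit theorem of Klurman, Shkredov and Xu therefore holds over arbitrary finite sets of positive integers of growing cardinality, however sparse. The main arithmetic step is a bound, independent of $\lambda$, for the number of solutions in positive integers of $P(x)=\lambda P(y)$ with $\lambda\ne0,1$, and of $P(x)P(y)=\lambda$ with $\lambda\neq0$.
\end{abstract}

\maketitle

\section{Introduction}
This paper asks how far the values of a random multiplicative function along a polynomial behave like independent random variables. A Steinhaus random multiplicative function is a completely multiplicative $f$ whose values at the primes are independent and uniform on the unit circle. We extend $f$ multiplicatively to $\Q_{>0}$, and put $f(-n)=f(n)$ and $f(0)=0$.

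By a \emph{weight} we mean a finitely supported complex sequence $\ba=(a_n)_{n\ge1}$ with $\sum|a_n|^2=1$, and we write $\|\ba\|_\infty=\max|a_n|$. If the $\xi_n$ are independent and uniform on the circle, Lindeberg's theorem says that $\sum a_n\xi_n$ tends in distribution to the standard complex Gaussian $\mathcal{CN}(0,1)$ as soon as $\|\ba\|_\infty\to0$. We determine the polynomials $P$ for which the same is true of
\[S_P(\ba)=\sum_{n}a_nf(P(n)).\]

\subsection{Distribution results.}
Let $g$ be the greatest common divisor of the multiplicities of the complex roots of $P$, and call $d(P)=(\deg P)/g$ the \emph{reduced degree} of $P$. Thus $d(P)\le2$ exactly when $P$ is a constant multiple of a power of a linear or quadratic polynomial.

For $P(x)=x$, Harper \cite{Ha} showed that $N^{-1/2}\sum_{n\le N}f(n)$ tends to zero in probability. For $d(P)\ge2$, Klurman, Shkredov and Xu \cite[Theorem 1.1]{KSX} proved that
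\begin{equation}\label{eq:KSX}
\frac1{\sqrt N}\sum_{n\le N}f(P(n))\xrightarrow{d}\mathcal{CN}(0,1).
\end{equation}
This random analogue of Chowla's conjecture settled a conjecture of Najnudel \cite{Na}, and they noted that the proof extends to some sparse subsums, such as the sum over primes. Since then, Wang and Xu \cite{WX} have proved convergence of all even moments, and Shala \cite{Sh} has obtained a rate of convergence and the almost sure order of the largest fluctuations. Rademacher analogues are due to Chinis and Shala \cite{ChSh}, de la Bret\`eche, Wang and Xu \cite{BWX}, and Pylaiev \cite{Py}. Soundararajan and Xu \cite{SX} gave a general criterion for weighted sums, in terms of multiplicative energy and largest prime factors.

The counting estimates behind \eqref{eq:KSX} are in terms of the size $N$ of the variables, so they give information about a subset of $[1,N]$ only when it is large in terms of $N$. Our main theorem has no condition of this kind.

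\begin{theorem}\label{thm:CLT}
Let $f$ be a Steinhaus random multiplicative function and let $P\in\Z[x]$ be nonconstant. The following are equivalent.
\begin{enumerate}
\item $S_P(\ba)\xrightarrow{d}\mathcal{CN}(0,1)$ along every sequence of weights with $\|\ba\|_\infty\to0$.
\item $d(P)\ge3$.
\end{enumerate}
Moreover, if $d(P)\ge 3$ then for every weight $\ba$ and every $\xi\in\C$,
\begin{equation}\label{eq:rate}
\Big|\E e^{i\re(\xi S_P(\ba))}-e^{-|\xi|^2/4}\Big|\ll_P(1+|\xi|)^3\Big(\log\frac2{\|\ba\|_\infty}\Big)^{-1/20}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:sets}
Let $d(P)\ge3$, and let $\CA$ run through any finite subsets of $\N$ with $|\CA|\to\infty$. Then
\[\frac1{\sqrt{|\CA|}}\sum_{n\in\CA}f(P(n))\xrightarrow{d}\mathcal{CN}(0,1)
\qquad\text{and}\qquad |P(\CA)\cdot P(\CA)|\sim\frac{|\CA|^2}2 .\]
\end{corollary}

For other work on product sets of polynomial images of arbitrary sets, see \cite{Mu,HMS}.

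So sums of $f(n)f(n+1)f(n+2)$ are asymptotically Gaussian over all large sets, whereas for $f(n)f(n+1)$ we construct counterexamples from Pell's equation. The next result shows that such counterexamples must be both very sparse and widely spread.

\begin{theorem}\label{thm:quad}
Let $d(P)=2$, and fix $C>1$ and $\eps>0$. Then $S_P(\ba)\xrightarrow{d}\mathcal{CN}(0,1)$ as $N\to\infty$ in each of the following cases.
\begin{enumerate}
\item $\ba$ is supported on $[N,CN]$ and $\|\ba\|_\infty\to0$.
\item $\ba$ is supported on $[1,N]$ and $\|\ba\|_\infty\le N^{-\eps}$.
\end{enumerate}
\end{theorem}

Together the two theorems give \eqref{eq:KSX} for all $d(P)\ge2$, with $[1,N]$ replaced by any intervals in $\N$ whose lengths tend to infinity.

\subsection{Outline of the proofs.}
Many solutions of a single equation $P(x)=\lambda P(y)$ produce a sum with the factor $1+f(\lambda)$, which destroys Gaussian behaviour. Our main task is to exclude this, and the analogous obstruction for products, uniformly in $\lambda$.

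\begin{theorem}\label{thm:uniform}
Let $P\in\Z[x]$ have $d(P)\ge3$. There is a constant $C(P)$ such that, for rational $\lambda$, each of the equations
\begin{equation}\label{eq:two}
P(x)=\lambda P(y)\quad(\lambda\ne0,1),\qquad\qquad P(x)P(y)=\lambda\quad(\lambda\ne0)
\end{equation}
has at most $C(P)$ solutions in positive integers.
\end{theorem}

Solutions $x\ge y$ in which $y$ exceeds a fixed positive power of the height of $\lambda$ are handled by the determinant method of Bombieri and Pila \cite{BP} and by an argument of Roth's type. The condition $d(P)\ge3$ enters as the three points at infinity do in the proof of Siegel's theorem by Corvaja and Zannier \cite{CZ}.

The difficult solutions are those with much smaller $y$. Eliminating $\lambda$ from $m$ of them gives a very large integral point $(x_1,\dots,x_m)$ on a curve of degree $d^{m-1}$, where $d=d(P)$. Runge's method would apply if the relevant branch at infinity were rational. But it involves the radicals $P(y_j)^{1/\deg P}$, each of which costs a factor $d$, and this cancels the gain. We keep the curve fixed and introduce the $y_j$ a second time, as additional variables. The radicals can then be expanded in powers of $1/y_j$, and the cost of each drops from $d$ to $e=2.718\ldots<3$. The use of small auxiliary points is in the spirit of Bombieri's Thue--Siegel principle \cite{Bo}. Nonvanishing comes from Faltings' product theorem \cite{Fa,Ev}, as in \cite{FW}.

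On the probabilistic side, the martingale used in \cite{KSX,SX} does not suffice, because for an arbitrary set all the $P(n)$ may have the same largest prime factor. We instead integrate by parts on the torus of values $(f(p))_p$, as in the Malliavin--Stein method \cite{NP}; see \cite{CS} for an earlier use of Stein's method in this subject. Each $n$ receives its own direction, found by putting the exponent vectors of the $P(n)$ in isotropic position. A similar change of basis is used to study linear dependencies in \cite{DSW}. The same directions turn Theorem \ref{thm:uniform} into an asymptotic formula for the fourth moment.

\subsection{Organization of the paper and open questions.}
Section \ref{sec:CLT} deduces Theorem \ref{thm:CLT} and Corollary \ref{cor:sets} from Theorem \ref{thm:uniform}, which is proved in Section \ref{sec:uniform}. Section \ref{sec:quad} contains the proof of Theorem \ref{thm:quad}. We do not characterize the weights with a Gaussian limit when $d(P)=2$. We also do not make $C(P)$ explicit, and the rate in \eqref{eq:rate} is not claimed to be sharp. Throughout, implied constants may depend on $P$.

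\section{Proof of Theorem \ref{thm:CLT}}\label{sec:CLT}
Put $d=d(P)$, and assume as we may that $P$ has positive leading coefficient. Then $P$ is a positive multiple of $P_0^g$ for some $P_0=ax^d+bx^{d-1}+\dots\in\Z[x]$ with $a>0$. Defining $Q$ by $Q(dax+b)=d^da^{d-1}P_0(x)$, we get
\begin{equation}\label{eq:Q}
P(n)=c\,Q(c_1n+c_0)^g,\qquad c\in\Q_{>0},\quad c_1\in\N,\quad c_0\in\Z .
\end{equation}
Here $Q\in\Z[x]$ is monic of degree $d$, has no term in $x^{d-1}$, and is not a proper power in $\C[x]$. For large $|z|$ we write
\[\beta(z)=Q(z)^{1/d}=z+O(1/|z|).\]

Fix a large $n_0=n_0(P)$, so that in particular $P$ is strictly increasing and at least $2$ on $[n_0,\infty)$. When $\|\ba\|_\infty$ is small, deleting the terms $n<n_0$ and renormalizing changes $S_P(\ba)$ by $O(\|\ba\|_\infty)$ in $L^2$. We therefore assume that the support $\CA$ of $\ba$ lies in $[n_0,\infty)$, and we write $w_n=|a_n|^2$.

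A quadruple in $\CA^4$ is \emph{off-diagonal} if $P(n_1)P(n_2)=P(n_3)P(n_4)$ and $\{n_1,n_2\}\ne\{n_3,n_4\}$. These two sets are then disjoint. Put
\[\CE=\sum_{\text{off-diagonal}}|a_{n_1}a_{n_2}a_{n_3}a_{n_4}|.\]
A \emph{$\delta$-ordering} is a total order $\preceq$ on $\CA$, together with homomorphisms $\varphi_n:\Q_{>0}\to(\R,+)$, such that for each $n\in\CA$
\begin{equation}\label{eq:order}
\varphi_n(P(n))=1,\qquad \max_{m\preceq n}|\varphi_n(P(m))|\le1,\qquad\sum_{m\preceq n}w_m\varphi_n(P(m))^2\le\delta .
\end{equation}
The following lemma takes the place of the martingale central limit theorem.

\begin{lemma}\label{lem:CLT}
If there is a $\delta$-ordering, then for all $\xi\in\C$
\[\Big|\E e^{i\re(\xi S_P(\ba))}-e^{-|\xi|^2/4}\Big|\ll(1+|\xi|)^3(\delta+\CE)^{1/10}.\]
\end{lemma}

\begin{proof}
Rotating $\ba$, we may take $\xi=t\ge0$. We may also assume $\eps:=\delta+\CE<1$. Write $\zeta_n=a_nf(P(n))=X_n+iY_n$. For real coefficients with $|c_{nm}|\le1$ we have
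\begin{equation}\label{eq:bilinear}
\Big\|\sum_{n,m}c_{nm}(X_nX_m-\E X_nX_m)\Big\|_2^2\ll\sum_{n,m}c_{nm}^2w_nw_m+\CE,
\end{equation}
and likewise with $Y$ in place of $X$. Indeed, the two sums in question are the real parts of $\frac12\sum_{n\ne m}c_{nm}\zeta_n\overline{\zeta_m}\pm\frac12\sum_{n,m}c_{nm}\zeta_n\zeta_m$, and we expand the mean square of each half by orthogonality.

Let $k=\lfloor\eps^{-1/5}\rfloor$ and $J=k^2$, so that $\eps\le J^{-2}$. By \eqref{eq:order} we have $w_n\le\delta\le1/J$. Hence $\CA$ splits into $\preceq$-consecutive blocks $\CA_1,\dots,\CA_J$, each of $w$-mass at most $2/J$. Put
\[Z_j=\sum_{n\in\CA_j}X_n,\qquad S_j=Z_1+\dots+Z_j,\qquad\sigma_j^2=\E Z_j^2,\qquad W_j=Z_j^2-\sigma_j^2 .\]
Then $\sigma_j^2\le1/J$ and $\sum\sigma_j^2=1/2$. For any set $I$ of indices and any real $|\gamma_j|\le1$, \eqref{eq:bilinear} gives
\begin{equation}\label{eq:W}
\Big\|\sum_{j\in I}\gamma_jW_j\Big\|_2\ll\frac{|I|^{1/2}}J .
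\end{equation}
In particular $\E Z_j^4\ll J^{-2}$, and so $\E|Z_j|^3\ll J^{-3/2}$.

For $n\in\CA_j$ and real $s$, the function $fe^{is\varphi_n}$ has the same law as $f$. Substituting it in $\E\,Y_ne^{itS_{j-1}}$ and differentiating at $s=0$ gives
\[\E X_ne^{itS_{j-1}}=it\,\E\Big(e^{itS_{j-1}}\sum_{m\in\CA_1\cup\dots\cup\CA_{j-1}}\varphi_n(P(m))Y_nY_m\Big).\]
Summing over $n\in\CA_j$ and using \eqref{eq:order} and \eqref{eq:bilinear}, we find $\E Z_je^{itS_{j-1}}\ll t\sqrt\eps$. Taylor's formula now yields
\[\E e^{itS_j}=e^{-t^2\sigma_j^2/2}\,\E e^{itS_{j-1}}-\frac{t^2}2\E W_je^{itS_{j-1}}+O\big(t^2\sqrt\eps+t^3J^{-3/2}\big).\]
Iterating, we obtain deterministic $\gamma_j\in(0,1]$ with
\[\E e^{itS_J}=e^{-t^2/4}-\frac{t^2}2\sum_{j\le J}\gamma_j\E W_je^{itS_{j-1}}+O\big(t^2J\sqrt\eps+t^3/k\big).\]
Divide the indices $j$ into $k$ runs of length $k$, and in each run replace $S_{j-1}$ by its value at the start of the run. This changes each term by $O(t\sqrt{k/J}\,\|W_j\|_2)$, and hence the sum by $O(tk^{-1/2})$. After the replacement each run contributes $O(k^{1/2}/J)$, by \eqref{eq:W}. So the sum is $O((1+t)k^{-1/2})$. Since both $k^{-1/2}$ and $J\sqrt\eps$ are $O(\eps^{1/10})$, the lemma follows.
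\end{proof}

To construct an ordering, we need to know that many values of $P$ of comparable height generate a group of large rank.

\begin{lemma}\label{lem:rank}
Let $d\ge2$, and let $\CB\subset[N,N^2]$ be a nonempty set of integers, all at least $n_0$. If $P(\CB)$ generates a subgroup of $\Q_{>0}$ of rank $r$, then $\log|\CB|\ll r$.
\end{lemma}

\begin{proof}
We have $r\ge1$, so we may assume that $N$ is large. Fix $x_0\in c_1\CB+c_0$. The numbers $Q(x)/Q(x_0)$ with $x\in c_1\CB+c_0$ generate a free abelian group $\Gamma$ of rank at most $r$. For the norm $\|\gamma\|=\sum_p|v_p(\gamma)|\log p$ on $\Gamma\otimes\R$ they lie in a ball of radius $O(\log N)$. This ball is covered by $C^r$ sets of diameter $\frac12\log N$, where $C\ll1$. Also $|\Gamma/\Gamma^d|\le d^r$.

If $|\CB|>(Cd)^r$, we therefore find $x\ne y$ in $c_1\CB+c_0$ and positive integers $a,b\le N^{1/2}$ with $Q(x)/Q(y)=(a/b)^d$. Then $b\beta(x)=a\beta(y)$, so the integer $bx-ay$ is $O(N^{-1/2})$ and must vanish. Hence $Q(x)/x^d=Q(y)/y^d$. This is impossible, since $Q(z)/z^d$ is nonconstant and so is strictly monotone for large $z$.
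\end{proof}

\begin{lemma}\label{lem:order}
If $d\ge2$, there is a $\delta$-ordering with $\delta\ll1/\log(2/\|\ba\|_\infty)$.
\end{lemma}

\begin{proof}
The usual order with $\varphi_n(q)=\log q/\log P(n)$ is a $1$-ordering, so we may assume that $\eta=\max w_n$ is small. We build the order from the top down. It suffices to find, in each nonempty $\CB\subset\CA$, an element $n$ and a homomorphism $\varphi_n$ satisfying \eqref{eq:order} with ``$m\in\CB$'' in place of ``$m\preceq n$''. Let $N=\max\CB$.

Suppose that at most $\eta^{-1/2}$ elements of $\CB$ lie in $[N^\eta,N]$. Take $n=N$ and $\varphi_n(q)=\log q/\log P(N)$. Those elements have mass at most $\eta^{1/2}$, and all others have $\varphi_n(P(m))\ll\eta$. So the sum in \eqref{eq:order} is $O(\eta^{1/2})$.

Otherwise, cover $[N^\eta,N]$ by $O(\log(1/\eta))$ intervals $[M,M^2]$. By Lemma \ref{lem:rank}, the vectors $\mathbf v_m=(v_p(P(m)))_p$ with $m\in\CB$ span a real space of dimension $r\gg\log(1/\eta)$. Choose an inner product on this space for which
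\[\sum_{m\in\CB}w_m\langle\mathbf v,\mathbf v_m\rangle^2=|\mathbf v|^2\qquad\text{for all }\mathbf v .\]
In coordinates, its matrix is the inverse of $\sum w_m\mathbf v_m\mathbf v_m^{T}$. Taking traces gives $\sum w_m|\mathbf v_m|^2=r$, so a longest vector $\mathbf v_n$ has $|\mathbf v_n|^2\ge r$. Extend the functional $\langle\,\cdot\,,\mathbf v_n\rangle/|\mathbf v_n|^2$ linearly to all exponent vectors, and let $\varphi_n$ be the resulting homomorphism. Then $\varphi_n(P(n))=1$, and $|\varphi_n(P(m))|\le1$ on $\CB$ because $\mathbf v_n$ is longest. The sum in \eqref{eq:order} equals $|\mathbf v_n|^{-2}\le1/r$.
\end{proof}

\begin{lemma}\label{lem:energy}
Suppose that each equation \eqref{eq:two} has at most $K$ solutions in $\CA^2$. Let $\CP\subset\CA^2$ be such that every off-diagonal quadruple has $(n_i,n_j)\in\CP$ for some $i\ne j$. Then
\[\CE\ll K\Big(\sum_{(n,m)\in\CP}w_nw_m\Big)^{1/2}.\]
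In particular, if there is a $\delta$-ordering then $\CE\ll K\sqrt\delta$.
\end{lemma}

\begin{proof}
Any two coordinates of an off-diagonal quadruple leave at most $K$ choices for the other two. The first claim follows by fixing $i,j$ and using the Cauchy--Schwarz inequality to separate $|a_{n_i}a_{n_j}|$ from the other two factors.

For the second claim, let $\CP$ consist of the pairs $(n,m)$ with $m\preceq n$ and $|\varphi_n(P(m))|\ge1/3$. Its mass is at most $9\delta$. Given an off-diagonal quadruple, let $n_i$ be a $\preceq$-largest coordinate and apply $\varphi_{n_i}$ to the equation. As $\varphi_{n_i}(P(n_i))=1$, some $j\ne i$ has $(n_i,n_j)\in\CP$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CLT} and Corollary \ref{cor:sets} assuming Theorem \ref{thm:uniform}]
Let $d\ge3$. With $\delta$ from Lemma \ref{lem:order}, Theorem \ref{thm:uniform} and Lemma \ref{lem:energy} give $\CE\ll\sqrt\delta$. Lemma \ref{lem:CLT} then gives \eqref{eq:rate}, and (1) follows from L\'evy's continuity theorem. For equal weights on $\CA$, the bound on $\CE$ says that there are $o(|\CA|^2)$ off-diagonal quadruples. So almost all unordered pairs from $\CA$ give distinct products, which proves the corollary.

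Now let $d\le2$. We claim that for some rational $\lambda>0$, $\lambda\ne1$, the equation $P(n')=\lambda P(n)$ has infinitely many solutions with $n,n'\ge n_0$. For $d=1$, take $c_1n'+c_0=(c_1+1)(c_1n+c_0)$. For $d=2$ we have $Q(x)=x^2-c_2$ with $c_2\ne0$. Choose large $x,y\equiv c_0\pmod{c_1}$ such that $Q(x)/Q(y)=a/b$ is not a square; it is enough that some large prime divides $Q(x)$ exactly once and does not divide $Q(y)$. Take positive integers $r\equiv1$ and $s\equiv0\pmod{c_1}$ with $r^2-abs^2=1$. The map
\[(x,y)\mapsto(rx+asy,\ bsx+ry)\]
preserves $bx^2-ay^2$ and both congruences. Iterating it proves the claim.

The numbers $P(n)$ arising from these solutions have infinitely many prime factors in all. This is clear for $d=1$. For $d=2$ it follows from P\'olya's theorem that the largest prime factor of $x^2-c_2$ tends to infinity. We can thus choose solutions $(n_j,n_j')$ with $\lambda,P(n_1),P(n_2),\dots$ multiplicatively independent. The values of $f$ at these numbers are then independent and uniform, and the integers $n_j,n_j'$ are all distinct. Consequently
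\[\frac1{\sqrt{2k}}\sum_{j\le k}\big(f(P(n_j))+f(P(n_j'))\big)\xrightarrow{d}\frac{1+f(\lambda)}{\sqrt2}\,Z\qquad(k\to\infty),\]
where $Z\sim\mathcal{CN}(0,1)$ is independent of $f(\lambda)$. The limit has fourth absolute moment $3$, while $\E|Z|^4=2$. So (1) fails.
\end{proof}

\section{Uniform bounds for integral points}\label{sec:uniform}
In this section $d\ge3$. By \eqref{eq:Q}, Theorem \ref{thm:uniform} reduces to a uniform bound for the number of integer solutions of
\begin{equation}\label{eq:main}
Q(x)=\lambda Q(y)^{\pm1},\qquad x\ge y\ge y_0 .
\end{equation}
Here $y_0$ is a large constant, $\lambda\in\Q_{>0}$, and $\lambda>1$ for the plus sign. Put $\alpha=\lambda^{1/d}$ and let $\psi(z)=z+O(1/|z|)$ be the inverse of $\beta$ near infinity. It is holomorphic for $|z|\ge\rho$, say, where $\rho\ge1$. Then \eqref{eq:main} reads $x=\psi(\alpha\beta(y)^{\pm1})$.

We write $h(a/b)=\log\max(|a|,|b|)$ for a reduced fraction, and $h(G)$ for the logarithm of the largest absolute value of a coefficient of an integer polynomial $G$. We use three classical results; see \cite{BG}.
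\begin{itemize}
\item Siegel's theorem: an irreducible affine curve with at least three points at infinity has finitely many integral points.
\item Siegel's lemma: a homogeneous linear system in $R$ unknowns, of rank at most $R/2$ and with integer coefficients bounded by $B\ge1$, has a nonzero integer solution bounded by $RB$.
\item Eisenstein's theorem: if $1+\sum_{a\ge1}p_az^a\in\Q[[z]]$ is algebraic, then there is $q\in\N$ with $q^ap_a\in\Z$ for all $a$.
\end{itemize}

\subsection{The individual curves.}
Let $\CC$ be the finite set of nonzero critical values of $Q$.

\begin{lemma}\label{lem:irred}
\leavevmode
\begin{enumerate}
\item If $\lambda\notin\CC\CC^{-1}\cup\CC\CC$, then $Q(X)-\lambda Q(Y)$ and $Q(X)Q(Y)-\lambda$ are irreducible over $\C$.
\item Let $\mu_1=1,\mu_2,\dots,\mu_m\in\C^\times$ satisfy $\mu_i/\mu_j\notin\CC\CC^{-1}$ for $i\ne j$. Let $X_2,\dots,X_m$ be algebraic functions of $X_1$ with $Q(X_j)=\mu_jQ(X_1)$. Then the products $X_2^{k_2}\cdots X_m^{k_m}$ with $0\le k_j<d$ are linearly independent over $\C(X_1)$.
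\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be a finite extension of $\C(w)$ that is unramified over $\CC$. We claim that $Q(X)-w$ is irreducible over $M$. We may replace $M$ by its Galois closure. If $Q(X)=w$, then $M\cap\C(X)$ is unramified outside $0$ and $\infty$, so it equals $\C(w^{1/k})$ for some $k$. Then $Q$ is a $k$-th power, whence $k=1$. As $M$ is Galois, it is linearly disjoint from $\C(X)$ over $\C(w)$, and the claim follows.

For (1), apply the claim with $M=\C(Y)$ and $w=\lambda Q(Y)^{\pm1}$, and use Gauss's lemma. For (2), apply it successively with $M=\C(X_1,\dots,X_{j-1})$ and $w=\mu_jQ(X_1)$.
\end{proof}

\begin{lemma}\label{lem:finite}
For each fixed $\lambda$, \eqref{eq:main} has finitely many solutions.
\end{lemma}

\begin{proof}
This is clear for the minus sign. For the plus sign, infinitely many solutions would lie on one irreducible component of $Q(X)=\lambda Q(Y)$, which is then defined over $\Q$. The curve has $d$ distinct points at infinity, so by Siegel's theorem the component has degree at most $2$. Its branches at infinity are among
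\[X=\psi(\zeta\alpha\beta(Y))=\zeta\alpha Y+O(1/|Y|),\qquad\zeta^d=1,\]
and they include $\zeta=1$. Being real, the component is $X=\alpha Y$ or $X^2=\alpha^2Y^2+b$.

In the first case $Q(\alpha Y)=\lambda Q(Y)$. In the second, $Q(X)=Q_1(X^2)$ is even and $Q_1(\alpha^2Z+b)=\lambda Q_1(Z)$. An affine map of slope greater than $1$ preserves no finite set with more than one element. So $Q$, respectively $Q_1$, has a single root. As $d\ge3$, this makes $Q$ a proper power, a contradiction.
\end{proof}

For the rest of the section all objects depend on a parameter $\nu\to\infty$. The words ``fixed'' and ``bounded'' and the symbols $O$, $o$, $\sim$ refer to $\nu$, and we pass to subsequences freely.

\subsection{A gap principle.}
\begin{lemma}\label{lem:gap}
Let $\ell\to\infty$, and let $\lambda\notin\CC\CC^{-1}\cup\CC\CC$ satisfy $h(\lambda)=O(\ell)$. Then a set of solutions of \eqref{eq:main} on which $\log y\sim\ell$ uniformly has bounded cardinality.
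\end{lemma}

\begin{proof}
We choose a fixed set of $R$ monomials $x^iy^j$ such that no nonzero linear combination of them is divisible by the equation of the curve. We show that their determinant $\Delta$ at any $R$ of the solutions tends to $0$, uniformly. Being an integer, it is then $0$. So one nonzero combination of the monomials vanishes at all the solutions, and B\'ezout's theorem and Lemma \ref{lem:irred}(1) finish the proof.

Parametrize by $y=\psi(z)$ and $x=\psi(\alpha z^{\pm1})$. Then $\Delta$ is a holomorphic alternating function of $z_1,\dots,z_R$. Hence $\Delta/V$ is holomorphic, where $V=\prod_{k<l}(z_k-z_l)$. At our solutions, $\log z_k\sim\ell$ and $\log|V|\le(\binom R2+o(1))\ell$.

\emph{The plus sign.} Take $0\le i<d$ and $0\le j<J$, so that $R=dJ$. The function $\Delta V^{-1}\prod_kz_k^{R-J-d}$ is holomorphic for $|z_k|\ge\rho$, and stays bounded when any one variable tends to infinity. By the maximum principle in each variable, its value at our solutions is at most its maximum on the torus $|z_k|=2^k\rho$. That maximum is $O_J(\alpha^{dR})$. Since $\log\alpha=O(\ell)$,
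\[\log|\Delta|\le-R\big((d/2-1)J-O(1)\big)\ell+o(\ell),\]
with the $O(1)$ independent of $J$. A large fixed $J$ gives $\Delta\to0$.

\emph{The minus sign.} We may assume that $\ell/\log\alpha\to\gamma\in(0,1/2]$. For a large fixed $M$, take
\[0\le i<\gamma M,\qquad0\le j<(1-\gamma)M,\qquad\min(i,j)<d .\]
Then $R=dM+O(1)$. None of these monomials is divisible by $x^dy^d$, the leading monomial of the equation.

Let $z_k$ range over the annulus $2^k\rho\le|z_k|\le\alpha/(2^k\rho)$. Consider a boundary torus on which $T$ of the variables lie on their outer circles and the rest on their inner circles. There $|V|\gg_M\alpha^{\binom R2-\binom{R-T}2}$. The monomial $x^iy^j$ is $O_M(\alpha^i)$ on an inner circle and $O_M(\alpha^j)$ on an outer one. Put $\sigma=(1-2\gamma)M$. Since $j\le\sigma+(j-\sigma)^+$, on this torus we have
\[\frac{\log|\Delta|}{\log\alpha}\le\sigma T+\sum_{(i,j)}\big(i+(j-\sigma)^+\big)+o(1)=\sigma T+d\gamma^2M^2+O(M).\]
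Now apply the three circles theorem in each variable. It bounds $\log|\Delta/V|$ at our solutions by an average of the maxima over the boundary tori, in which the variables are outer independently, each with probability $\gamma+o(1)$. Hence at our solutions
\begin{align*}
\frac{\log|\Delta|}{\log\alpha}&\le\gamma\binom R2-(2\gamma-\gamma^2)\binom R2+\sigma\gamma R+d\gamma^2M^2+O(M)\\
&=-\tfrac12d(d-2)\gamma(1-\gamma)M^2+O(M).
\end{align*}
This is negative for large $M$, so $\Delta\to0$.
\end{proof}

\subsection{An approximation principle.}
We need the arithmetic product theorem of Faltings \cite{Fa}, for which we refer to Evertse \cite[Theorems 1, 2 and their Corollary]{Ev}.

\begin{lemma}[Product theorem]\label{lem:product}
Given $s\ge2$, $\tau_1,\dots,\tau_s\ge1$ and $0<\eps\le1$, there is a constant $C$ with the following property. Let $U_i$ be a block of $\tau_i$ variables, and let $D_i$ be positive integers with $D_i\ge CD_{i+1}$. Let $\mathcal N\in\Z[U_1,\dots,U_s]$ be nonzero, of degree at most $D_i$ in $U_i$. Suppose that $\partial^{\bb}\mathcal N$ vanishes at the integer point $(\bu_1,\dots,\bu_s)$ whenever $\sum_i|\bb_i|/D_i\le\eps$. Then for some $i$ there is a nonzero $G\in\Z[U_i]$ with
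\[G(\bu_i)=0,\qquad\deg G\le C,\qquad D_i\,h(G)\le C\big(h(\mathcal N)+D_1+\dots+D_s\big).\]
\end{lemma}

In \cite{Ev} the conclusion is that the point lies in a proper product subvariety $Z_1\times\dots\times Z_s$, defined over a number field of bounded degree, whose factors obey these bounds for degree and height. One obtains $G$ in the usual way from the Chow form of the union of the conjugates of a proper factor.

Fix $s\ge2$ and $\tau_1,\dots,\tau_s\ge1$, and put $\tau=\sum\tau_i$. Suppose we are given scales $h_1,\dots,h_s$ and points $\bu_i\in\Z^{\tau_i}$ with
\[h_1\to\infty,\qquad h_i=o(h_{i+1}),\qquad|\bu_i|\le e^{O(h_i)} .\]
We assume that each $\bu_i$ is \emph{generic}: along no subsequence is it a zero of nonzero integer polynomials of bounded degree and height $o(h_i)$. A single integer $u$ with $\log u\asymp h_i$ is generic, since it divides the lowest nonzero coefficient of any integer polynomial vanishing at $u$. Write $U=(U_1,\dots,U_s)$ and $\bu=(\bu_1,\dots,\bu_s)$.

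A holomorphic germ $\phi(U_i)$ at $\bu_i$ is \emph{admissible of level $i$} if
\begin{itemize}
\item[(A1)] $\phi$ is algebraic of bounded degree over $\Q(U_i)$;
\item[(A2)] $\phi(\bu_i+qW)\in\Z[[W]]$ for some positive integer $q\le e^{O(h_i)}$;
\item[(A3)] $\phi$ is holomorphic, with $|\phi-\phi(\bu_i)|\le1$, on a polydisc of radius $e^{-O(h_i)}$ about $\bu_i$.
\end{itemize}
It is \emph{light} if moreover $G(U_i,\phi)=0$ for a nonzero $G\in\Z[U_i,T]$ of bounded degree and height $o(h_i)$. An \emph{admissible product} is a product of boundedly many admissible germs, of any levels.

\begin{lemma}\label{lem:hensel}
Let $G\in\Z[U_i,T]$ have bounded degree and height $o(h_i)$. Let $z\in\Z$, with $|z|\le e^{O(h_i)}$, be a simple root of $G(\bu_i,T)$. Then the germ defined by $G(U_i,\phi)=0$ and $\phi(\bu_i)=z$ is light.
\end{lemma}

\begin{proof}
Put $b=\partial_TG(\bu_i,z)$. After division by $b^2$, the equation $G(\bu_i+b^2W,z+bV)=0$ takes the form $V=G_1(W,V)$. Here $G_1$ is an integer polynomial of bounded degree and height $O(h_i)$, and each of its terms is divisible by $V^2$ or by a coordinate of $W$. Iteration gives $V\in\Z[[W]]$, which is (A2). If $r=e^{-Ch_i}$ with $C$ large, the iteration is a contraction of $|V|\le r$ whenever $|W|\le r^2$. This gives (A3).
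\end{proof}

Let $t_1,\dots,t_n$ be a fixed number of light germs, with $t_k$ of level $i(k)$, such that
\[\ell_k:=\log t_k(\bu)\asymp h_{i(k)} .\]
Let $\CD$ be a polydisc about $\bu$, of radius $e^{-Ch_i}$ in the block $U_i$, on which (A3) holds for the boundedly many germs under consideration.

We use a further parameter $L=L(\nu)$. It is chosen after all the other data, and so large that any quantity we meet which does not depend on $L$ is $o(L/h_s)$. Given a set $\Omega$ of boundedly many admissible products, call a germ \emph{moderate} if it has the form
\[F=\sum_{\omega\in\Omega}\omega\,A_\omega(t_1,\dots,t_n),\]
where $A_\omega\in\Z[T_1,\dots,T_n]$ has degree $O(L/\ell_k)$ in $T_k$ and height $o(L)$. For a family of germs, these bounds are understood to be uniform.

\begin{lemma}\label{lem:moderate}
\leavevmode
\begin{enumerate}
\item Let $F_1,\dots,F_R$ be moderate, with $R\le e^{o(L)}$. If their $\Q$-span has dimension at most $R/2$, they satisfy a nontrivial linear relation with integer coefficients of size at most $e^{o(L)}$.
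\item A nonzero moderate germ satisfies $\sup_{\CD}|F|\ge e^{-o(L)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The field $E$ generated over $\Q(U)$ by $\Omega$ and the $t_k$ has bounded degree. Call an element of $E$ \emph{controlled} if it is a root of a monic polynomial over $\Z[U]$ whose roots, at every $U\in\C^\tau$, have modulus at most
\[e^{o(L)}\prod_i(1+|U_i|)^{O(L/h_i)} .\]
The minimal polynomial of such an element has bounded degree, has coefficients in $\Z[U]$, and obeys the same bound on its roots. By Cauchy's estimates, its coefficients have degree $O(L/h_i)$ in $U_i$ and height $o(L)$; here we use $h_1\to\infty$. The same follows for the trace of the element from $E$ to $\Q(U)$.

Let $g_k\in\Z[U_{i(k)}]$ be the leading coefficient of the equation showing that $t_k$ is light. Then $g_kt_k$ is a root of a monic polynomial over $\Z[U_{i(k)}]$. The roots of that polynomial, and $g_k$ itself, are bounded by $e^{o(\ell_k)}(1+|U_{i(k)}|)^{O(1)}$. Independently of $L$, choose a nonzero $g_0\in\Z[U]$ making every $g_0\omega$ integral over $\Z[U]$, and a basis $\epsilon_1=1,\epsilon_2,\dots$ of $E$ over $\Q(U)$ consisting of integral elements. Put $g_*=g_0\prod_kg_k^{\lceil C'L/\ell_k\rceil}$, with $C'$ a large constant. Bounds for roots add under sums and multiply under products. Hence $\epsilon_jg_*F$ is controlled for each $j$ and each of our moderate germs $F$.

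(1) The map $F\mapsto(\Tr(\epsilon_jg_*F))_j$ is $\Q$-linear and injective. So the relations among the $F_l$ are the solutions of a system of rank at most $R/2$ with integer coefficients of size at most $e^{o(L)}$. Apply Siegel's lemma.

(2) Let $\mathcal N\in\Z[U]$ be the constant term of the minimal polynomial of $g_*F$. It is nonzero, and it is divisible by $F$ in the ring of holomorphic germs. Apply Lemma \ref{lem:product} with $D_i=\lceil C''L/h_i\rceil$, for a large constant $C''$, and with any fixed $\eps$. As $h(\mathcal N)+\sum D_i=o(L)$, its conclusion would give $h(G)=o(h_i)$, contrary to genericity. Since $\eps$ is arbitrary, $\mathcal N$ has a nonzero Taylor coefficient at $\bu$ of some order $\bb$ with $\sum_i|\bb_i|h_i=o(L)$. The same then holds for its divisor $F$. By (A2), this coefficient of $F$ is rational with denominator at most $e^{o(L)}$. By Cauchy's estimate, its modulus is at most $e^{o(L)}\sup_\CD|F|$.
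\end{proof}

Consider Laurent series $\Phi=T^{\be_0}\sum_{\bb\ge0}c_{\bb}T^{-\bb}$ in $T=(T_1,\dots,T_n)$, with $\be_0$ bounded. We call $\Phi$ \emph{tame} if there are positive integers $q_0$ and $q_k\le e^{o(\ell_k)}$, $1\le k\le n$, such that
\[q_0q_1^{b_1}\cdots q_n^{b_n}c_{\bb}\in\Z\qquad\text{and}\qquad|c_{\bb}|\le q_0q_1^{b_1}\cdots q_n^{b_n}\qquad\text{for all }\bb .\]
There is no restriction on $q_0$. Sums and products of tame series are tame. Let $\CR$ be the ring of functions $\Phi(t_1,\dots,t_n)$ on $\CD$ with $\Phi$ tame.

\begin{proposition}\label{prop:principle}
Fix $N$ and $\kappa$. Let each of $\theta_1,\dots,\theta_\kappa$ be a complex constant or an admissible product, and put $\CM=\CR\theta_1+\dots+\CR\theta_\kappa$. Let $\omega_1,\dots,\omega_N\in\CM$ be admissible products.
\begin{enumerate}
\item Suppose that $t_1,\dots,t_n$ are the coordinates of $U$, and that the $\omega_l$ are linearly independent over $\Q(U)$. Then $N\le2e^{n+1}\kappa$.
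\item Suppose that the $\theta_r$ are admissible products, that $\CM$ is a ring, and that the $\omega_l$ are linearly independent over $\Q(t_1,\dots,t_n,\theta_1,\dots,\theta_\kappa)$. Then $N\le4(n+2)^\tau$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\CB(L)=\{\be\in\Z^n:0\le e_k\le L/\ell_k\}$. Take $\phi=\sum_r\Phi_r(t)\theta_r\in\CM$, with a representation chosen independently of $L$, and take $\be\in\CB(L)$. We define the \emph{truncation} of $t^{\be}\phi$ by keeping, in each $T^{\be}\Phi_r$, only the monomials $T^{\mathbf j}$ with $\sum j_k\ell_k\ge-L$. The exponents kept satisfy
\begin{equation}\label{eq:simplex}
j_k\le L/\ell_k+O(1)\quad(1\le k\le n),\qquad\sum_kj_k\ell_k\ge-L .
\end{equation}
They involve only coefficients $c_{\bb}$ with $b_k=O(L/\ell_k)$. By tameness, these have size at most $e^{o(L)}$ and a common denominator at most $e^{o(L)}$. On $\CD$ we have $\log|t_k|\sim\ell_k$, so
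\[|c_{\bb}t^{-\bb}|\le q_0\exp\Big(-(1-o(1))\sum_kb_k\ell_k\Big).\]
Since $\sum e_k\ell_k\le nL$, it follows that $t^{\be}\phi$ differs from its truncation by at most $e^{-L+o(L)}$ on $\CD$.

Suppose that the asserted bound fails. We shall find $L^{O(1)}$ moderate germs $t^{\be}\phi$, linearly independent over $\Q$, whose truncations satisfy a nontrivial integer relation with coefficients of size at most $e^{o(L)}$. The same combination of the germs themselves is then a nonzero moderate germ of size at most $e^{-L+o(L)}$ on $\CD$. This contradicts Lemma \ref{lem:moderate}(2).

(1) Use the $N|\CB(L)|$ germs $t^{\be}\omega_l$. The simplex \eqref{eq:simplex} contains
\[(1+o(1))\frac{(n+1)^n}{n!}|\CB(L)|\le e^{n+1}|\CB(L)|\]
lattice points. So making the coefficient of every $t^{\mathbf j}\theta_r$ vanish imposes at most $\kappa e^{n+1}|\CB(L)|$ conditions. If $N>2e^{n+1}\kappa$, Siegel's lemma gives the relation.

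(2) Let $H(L)$ be the dimension of the $\Q$-span of the $t^{\be}\theta_r$ with $\be\in\CB(L)$ and $r\le\kappa$. The finitely generated domain $\Q[t,\theta]$ has transcendence degree at most $\tau$. So for each $\nu$ we have $1\le H(L)\ll_\nu L^\tau$ as $L\to\infty$. There are therefore arbitrarily large $L$ with
\[H((n+2)L)\le2(n+2)^\tau H(L),\]
and we take $L$ to be one of them. Choose a basis from among the $t^{\be}\theta_r$ and multiply it by the $\omega_l$. This gives $NH(L)$ linearly independent germs $t^{\be}\phi$, with $\phi=\theta_r\omega_l\in\CM$.

By \eqref{eq:simplex}, each $j_k$ lies in an interval of length $(n+1+o(1))L/\ell_k$. After multiplication by one monomial in $t$ and by the common denominator, the truncations thus become moderate germs in a space of dimension $H((n+2)L)$. If $N>4(n+2)^\tau$, Lemma \ref{lem:moderate}(1) gives the relation.
\end{proof}

We record the expansions that will be needed. By Eisenstein's theorem, $\beta(T)/T$ and $\psi(T)/T$ are convergent series in $\Z[[1/(qT)]]$ with constant term $1$, for some integer $q=q(Q)$. In particular $1/\beta(t_k)\in\CR$. Composing the two series and enlarging $q$, we get
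\[\psi(\gamma\beta(T))=\sum_{a\ge0}T^{1-a}\sum_{j=0}^ap_{a,j}\gamma^{1-j},\qquad q^ap_{a,j}\in\Z,\quad|p_{a,j}|\le q^a,\]
where the $p_{a,j}$ depend only on $Q$. Grouping the powers of $\gamma$ by their exponent modulo $d$ shows that
\begin{equation}\label{eq:expand}
\psi(\gamma\beta(t_k))\in\sum_{r=0}^{d-1}\CR\gamma^r\qquad\text{if }\gamma>0,\quad\gamma^d\in\Q,\quad h(\gamma^d)=o(\ell_k).
\end{equation}

\subsection{Proof of Theorem \ref{thm:uniform}.}
Suppose that, for a fixed sign, the number of solutions of \eqref{eq:main} tends to infinity along a sequence $\lambda=\lambda_\nu$.

\subsection*{Step 1: selecting solutions.}
By Lemma \ref{lem:finite} we have $h(\lambda)\to\infty$, so we may assume $\lambda\notin\CC\CC^{-1}\cup\CC\CC$. Distinct solutions have distinct $y$. After discarding some solutions, while keeping an unbounded number, we may assume that the least $y$ tends to infinity and that $Q(y)/Q(y')\notin\CC\CC^{-1}$ for $y\ne y'$.

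Among $k^4$ real numbers, either $k$ lie in an interval of length $1/k$, or $k$ are at mutual distance at least $k$. Apply this to the numbers $\log\log y$. We get solutions $(x_j,y_j)$ with $y_1<\dots<y_k$ and $k\to\infty$, which are either
\[\text{\emph{clustered}: }\log y_k\sim\log y_1,\qquad\text{or}\qquad\text{\emph{separated}: }\log y_j=o(\log y_{j+1})\text{ for all }j .\]
In the clustered case, Lemma \ref{lem:gap} forces $\log y_k=o(h(\lambda))$. In the separated case, we keep the solutions numbered $42,\dots,81$ if $h(\lambda)\le\log y_{41}$, and the first $40$ otherwise. After renumbering, we are in one of three situations:
\begin{itemize}
\item[(a)] there are $40$ separated solutions with $h(\lambda)=o(\log y_1)$;
\item[(b)] there are $40$ separated solutions with $\log y_{40}=o(h(\lambda))$;
\item[(c)] there are $k\to\infty$ clustered solutions with $\log y_k=o(h(\lambda))$.
\end{itemize}
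The number $40$ is chosen because
\begin{equation}\label{eq:forty}
d^{39}\ge3^{39}>2e^{42}.
\end{equation}

\subsection*{Step 2: large solutions.}
In situation (a) the sign is plus, since otherwise $\lambda\ge Q(y_1)$. Take $s=n=40$, $h_j=\log y_j$ and $\bu_j=y_j$, and let $t_j=Y_j$ be the coordinates. The germ $X_j=\psi(\alpha\beta(Y_j))$ satisfies $Q(X_j)=\lambda Q(Y_j)$ and takes the value $x_j$ at $y_j$. So it is admissible by Lemma \ref{lem:hensel}. By \eqref{eq:expand} it lies in the ring $\sum_{r<d}\CR\alpha^r$.

The $d^{40}$ products $\prod X_j^{k_j}$ with $0\le k_j<d$ are linearly independent over $\Q(U)$, by Lemma \ref{lem:irred}(1) and because the factors involve different variables. Proposition \ref{prop:principle}(1) gives $d^{40}\le2e^{41}d$, contrary to \eqref{eq:forty}.

\subsection*{Step 3: the construction for small solutions.}
In situations (b) and (c) we work with a fixed number $m$ of solutions. We have $\log x_j\asymp h(\lambda)$ for each of them. Eliminating $\lambda$ gives
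\[Q(x_j)=\mu_jQ(x_1),\qquad\mu_j=\big(Q(y_j)/Q(y_1)\big)^{\pm1},\qquad h(\mu_j)=o(\log x_1).\]
As the top level we take $h_s=\log x_1$ and $\bu_s=x_1$, with coordinate $X_1$. For $2\le j\le m$, the germ $X_j=\psi(\mu_j^{1/d}\beta(X_1))$ satisfies $Q(X_j)=\mu_jQ(X_1)$ and takes the value $x_j$ at $x_1$. So it is admissible by Lemma \ref{lem:hensel}. By Lemma \ref{lem:irred}(2), the $d^{m-1}$ products
\begin{equation}\label{eq:products}
X_2^{k_2}\cdots X_m^{k_m}\qquad(0\le k_j<d)
\end{equation}
are linearly independent over $\C(X_1)$. Specializing the other variables, we see that they stay independent over the field generated by $X_1$ and any germs of lower level.

In Step 4 we choose the lower levels, together with light germs $Y_1,\dots,Y_m$ such that $Y_j(\bu)=y_j$ and the scale of the level of $Y_j$ is $\asymp\log y_j$. Given these, put $t=(Y_1,\dots,Y_m,X_1)$, so that $n=m+1$, and define
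\[B_j=\Big(\frac{Q(Y_j)}{Q(y_j)}\Big)^{1/d}=\frac{\beta(Y_j)}{\beta(y_j)} .\]
This germ is admissible, of the same level as $Y_j$. Conditions (A1) and (A3) are clear. For (A2), multiply the integer $q$ belonging to $Y_j$ by $d^2Q(y_j)$, and use $(1+d^2Z)^{1/d}\in\Z[[Z]]$.

Let the $\theta_r$ be the $\kappa=d^m$ products $\prod B_j^{l_j}$ with $0\le l_j<d$. Then $\CM=\sum\CR\theta_r$ is a ring, because $B_j^d\in\CR$. The point of the construction is that $\CM$ contains the constants
\[\frac1{\beta(y_j)}=\frac{B_j}{\beta(Y_j)} .\]
It therefore contains $\beta(y_j)=Q(y_j)\beta(y_j)^{1-d}$, and hence each $\mu_j^{1/d}$. By \eqref{eq:expand}, it contains all the products \eqref{eq:products}.

\subsection*{Step 4: choosing the lower levels.}
In situation (b), take $m=40$ and $s=41$. For $j\le40$ put $h_j=\log y_j$ and $\bu_j=y_j$, and let $Y_j$ be the coordinate. Since $Q$ is not a proper power, $B_j$ has degree $d$ over $\C(Y_j)$. Multiplying the products \eqref{eq:products} by the $\theta_r$ thus gives $d^{79}$ admissible products in $\CM$ that are linearly independent over $\Q(U)$. Proposition \ref{prop:principle}(1) gives $d^{79}\le2e^{42}d^{40}$, contrary to \eqref{eq:forty}.

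In situation (c), take $s=2$ and $h_1=\log y_1$, and fix $m$ with
\begin{equation}\label{eq:m}
d^{m-1}>4(m+3)^{40}.
\end{equation}
Start from the generic tuple $(y_1)$ and consider $y_2,\dots,y_m$ in turn. If appending $y_j$ keeps the tuple generic at scale $h_1$, append it. Otherwise, pass to a subsequence along which the extended tuple satisfies a nonzero relation of bounded degree and height $o(h_1)$. Call the final tuple $\bu_1$.

If $\bu_1$ has at least $40$ entries, keep only its first $40$ entries and the corresponding solutions. Let the $Y_j$ be the coordinates of $U_1$. The argument for (b) then applies without change.

If $\bu_1$ has fewer than $40$ entries, then $\tau\le40$. For each $j\le m$ there is a nonzero $G_j\in\Z[U_1,T]$, of bounded degree and height $o(h_1)$, with $G_j(\bu_1,y_j)=0$. By genericity, $G_j(\bu_1,T)$ is not the zero polynomial for large $\nu$. Replacing $G_j$ by a derivative with respect to $T$, we may assume that $y_j$ is a simple root. Lemma \ref{lem:hensel} now supplies the light germs $Y_j$. Proposition \ref{prop:principle}(2), applied to the products \eqref{eq:products}, gives $d^{m-1}\le4(m+3)^{40}$. This contradicts \eqref{eq:m} and proves Theorem \ref{thm:uniform}. \qed

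\section{Quadratic polynomials: proof of Theorem \ref{thm:quad}}\label{sec:quad}
Here $Q(x)=x^2-c_2$ with $c_2\ne0$. By Lemmas \ref{lem:CLT} and \ref{lem:order} it suffices to show that $\CE\to0$, and we do this with Lemma \ref{lem:energy}. Write $x_n=c_1n+c_0$.

\subsection*{Case 1: support in $[N,CN]$.}
It is enough to show that $K\ll_C1$. Consider the solutions of $Q(x)=\lambda Q(y)$ with $\lambda\ne1$ and $x,y\asymp_CN$. They satisfy $x/y=\sqrt\lambda+O_C(N^{-2})$. If $(x',y')$ is one of them, then $xy'-x'y=O_C(1)$ for all the others. So they lie on $O_C(1)$ lines, each of which meets the nondegenerate conic $x^2-\lambda y^2=c_2(1-\lambda)$ at most twice.

If instead $Q(x)Q(y)=\lambda$, then $xy=\sqrt\lambda+O_C(1)$. Each value of $xy$ determines $x^2+y^2$ through the equation, so again there are $O_C(1)$ solutions.

\subsection*{Case 2: support in $[1,N]$.}
Now $K\le N^{o(1)}$. For products this is the divisor bound. For ratios it is the standard bound for the number of solutions of $bx^2-ay^2=c_2(b-a)\ne0$ when all the quantities are at most $N^{O(1)}$; see \cite[Lemma 3.5]{VW}.

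We choose $\CP$ by a greatest common divisor argument of the kind used in \cite{WX}. Let $\CP$ consist of the pairs $(n,m)$ with $m\le n$ and $\gcd(Q(x_n),Q(x_m))\ge Q(x_n)^{1/2}$. Suppose by symmetry that $n_1$ is a largest entry of an off-diagonal quadruple. Since $Q(x_{n_1})$ divides $Q(x_{n_3})Q(x_{n_4})$, one of $(n_1,n_3)$ and $(n_1,n_4)$ lies in $\CP$.

For a given $n$ there are $N^{o(1)}$ choices for the greatest common divisor $q$. Each satisfies $q\gg x_n$, and $Q$ has $N^{o(1)}$ roots modulo $q$. So there are $N^{o(1)}$ choices for $m$. Lemma \ref{lem:energy} gives $\CE\le N^{o(1)}\|\ba\|_\infty\le N^{-\eps+o(1)}$, as required. \qed

\end{document}
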